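# Densities and tails of the limit laws of large Pólya urns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a balanced irreducible Pólya urn with finitely many colors. Replacements may be random, and the drawn ball may be removed. The eigenvalues whose real part exceeds half the balance give rise to a random vector $W$ in the second-order asymptotics of the composition. We prove that $W$ has a positive density that extends to an entire function. We determine this density at infinity up to a polynomial factor, in terms of the blow-up time of a differential system.

For two colors, Chauvin, Pouyanne and Sahnoun computed the Fourier transform of the continuous-time limit. We extend their formula to a doubly slit plane and to a family of urns with more colors. This gives closed forms for the moments and densities, and exact tail equivalents, in discrete and continuous time. A three-color example shows that equivalents of this form do not hold in general.

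## 1. Introduction

Take an urn holding $\alpha$ red balls and $\beta$ black balls. At each step, a uniformly chosen ball is returned to the urn with $a$ red and $b$ black balls if it is red, and with $c$ red and $d$ black balls if it is black. Suppose that $a+b=c+d=S$ and $bc\neq0$. Suppose also that the urn is *large*: the second eigenvalue $m=a-c$ satisfies $\sigma=m/S>1/2$. If $(x_n,y_n)$ is the composition after $n$ steps, then
$$n^{-\sigma}\,\frac{bx_n-cy_n}{S}\longrightarrow W^{DT}\qquad\text{a.s.}$$
The label DT stands for discrete time. The associated continuous-time process has an analogous limit $W^{CT}=\xi^\sigma W^{DT}$, where $\xi$ is Gamma-distributed and independent of $W^{DT}$ (Athreya and Karlin [1], Janson [11]).

The main theorem of Chauvin, Pouyanne and Sahnoun [5] expresses the characteristic function of $W^{CT}$ through the inverse of an Abelian integral. That paper asks whether the laws are determined by their moments, how their densities behave at infinity, whether $W^{DT}$ is infinitely divisible, and what happens with more colors.

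Several methods have been applied to these questions. Using smoothing equations, Chauvin, Mailler and Pouyanne [4] proved moment determinacy and showed that $W^{DT}$ has a density. Mailler [15] extended this approach to more colors, and Leckey [13] obtained smooth, rapidly decreasing densities. For $m$-ary search trees, support, density and exponential moments are studied by Chauvin, Liu and Pouyanne [2, 3]. Kuba and Sulzbach [12] proved by martingale inequalities that $W^{DT}$ is sub-Gaussian for two colors.

The closest result to ours concerns the one-dimensional elephant random walk, which is a particular symmetric two-color urn with random replacements. Guérin, Laulin, Raschel and Simon [10] found exact tail equivalents for its limit density by solving its differential equation (see also [17] for a local limit theorem). To our knowledge, the tails were not known for the urns of [5] or for general urns with more colors, nor was the analyticity of the density.

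Our first result concerns the two-color urn above. Define $\rho_+>0$ by
$$\rho_+^{-1/\sigma}=\frac{(\sigma(b+c))^{1/\sigma}}{\sigma}\;\mathrm B\Big(\frac am,\frac dm\Big)\;\frac{\sin(\pi b/m)}{\sin(\pi(b+c)/m)},\tag{1}$$
where $\mathrm B$ is the Beta function, and define $\rho_-$ by exchanging $b$ and $c$.

**Theorem A.** *The Laplace transform of $W^{CT}$ converges for $-\rho_-<\Re z<\rho_+$. It has an explicit holomorphic extension to the plane slit along $(-\infty,-\rho_-]$ and $[\rho_+,\infty)$. The moments and densities of $W^{CT}$ and $W^{DT}$ have closed forms. Put $\theta=(\alpha+\beta)/S$, and let $\gamma=\alpha/a$ if $\alpha\ge1$ and $\gamma=-m/a$ if $\alpha=0$. As $x\to+\infty$, the densities satisfy*
$$p^{CT}(x)\sim C'x^{\gamma-1}e^{-\rho_+x},\qquad p^{DT}(x)\sim C''x^{\frac{\gamma+\sigma-\theta-1/2}{1-\sigma}}\exp\Big(-(1-\sigma)(\sigma^\sigma\rho_+x)^{\frac1{1-\sigma}}\Big),$$
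*with explicit constants $C',C''>0$. Exchanging the colors gives the left tails.*

Full statements are in Section 5, which covers urns with any number of colors whose matrix is a rank-one perturbation of $m\,\mathrm{Id}$. Theorem A also corrects the assertion in [5] that the Laplace series of $W^{CT}$ diverges (Section 8.1).

Our second result needs no explicit solution. For a general urn, the limit is a vector $W^{DT}\in\mathbb R^D$, and $\sigma$ becomes a matrix $\Sigma$. It may describe one large eigenvalue, real or complex, or all of them jointly, Jordan blocks included.

**Theorem B.** *For every balanced irreducible urn and every initial composition, $W^{DT}$ has a positive density $p$ that extends to an entire function on $\mathbb C^D$. There is a constant $C$ such that*
$$|x|^{-C}e^{-\Lambda^*(x)}\le p(x)\le|x|^{C}e^{-\Lambda^*(x)}\qquad(|x|\ge2).\tag{2}$$
*The function $\Lambda^*$ is convex, positive outside $0$ and independent of the initial composition. It satisfies $\Lambda^*(t^{\mathrm{Id}-\Sigma}x)=t\Lambda^*(x)$ for $t>0$.*

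For a single eigenvalue $S\sigma$, as in $m$-ary search trees with $m\ge27$, the quantity $-\log p(x)$ therefore has exact order $|x|^{1/(1-\Re\sigma)}$. No nonzero linear form of $W^{DT}$ is infinitely divisible (Section 8.2). The two powers in (2) cannot in general be replaced by constant multiples of a single power, even when $D=1$ (Section 8.3).

The proofs start from two identities for the joint law of $(\xi,W^{CT})$. They contain the monomial differential system of Flajolet et al. [7, 8] and of [5]. Applied to moduli of Fourier transforms, they give analyticity (Section 6). Applied to Laplace transforms, they define a blow-up time $\Lambda$, whose Legendre transform is $\Lambda^*$. The lower bound in (2) rests on an estimate for the probability that a time-inhomogeneous branching process stays near a mean trajectory (Section 7).

## 2. The model

### 2.1. Definition of the process

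There are $k\ge2$ colors. A composition is a nonzero vector $U\in\mathbb N^k$. We write $e_1,\dots,e_k$ for the canonical basis and $\mathbf 1=\sum_je_j$.

The urn is given by a finite set of *rules*. Rule $\ell$ has a color $j(\ell)$, a rate $\kappa_\ell>0$ and an increment $R_\ell\in\mathbb Z^k$ with $R_\ell+e_{j(\ell)}\in\mathbb N^k$. In the process $U^{CT}(t)$, each ball of color $j(\ell)$ triggers rule $\ell$ at rate $\kappa_\ell$, and $R_\ell$ is then added to the composition. The jump chain is $U^{DT}(n)$. This is the framework of [11]. It includes random replacements, $m$-ary search trees and elephant random walks. The urn of the Introduction has two rules, both of rate 1.

We make two assumptions.

* The urn is *balanced*: for some $S>0$, the linear form $\theta_U=\frac1S\sum_\ell\kappa_\ell U_{j(\ell)}$ takes the value 1 at every $R_\ell$.
* The urn is *irreducible*: a ball of any color can have descendants of any other color.

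Starting from $U$, we have $\theta_{U^{DT}(n)}=\theta_U+n$, so the number of balls tends to infinity. Once there are $kK$ balls, each of them can produce a prescribed color. Hence, for every $K$, some composition $V\ge K\mathbf 1$ can be reached from $U$.

We write $\mathbb P_U,\mathbb E_U$ for the process started from $U$, and abbreviate $\theta=\theta_U$, $\theta_j=\theta_{e_j}$. In estimates, $c$ and $C$ denote positive constants that may change from line to line.

### 2.2. Large projections

Let $AU=\sum_\ell\kappa_\ell U_{j(\ell)}R_\ell$. By the Perron–Frobenius theorem, $S$ is a simple eigenvalue of $A$, and the others have smaller real parts. A *large projection* is a surjective linear map $L:\mathbb R^k\to\mathbb R^D$, $D\ge1$, such that
$$LA=S\,\Sigma L,$$
where all eigenvalues of the matrix $\Sigma$ have real part in $(1/2,1)$. We fix such an $L$. A nonreal eigenvalue corresponds to $\mathbb R^D=\mathbb C$.

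After a linear change of coordinates, we may assume that $\tau|x|^2\le\langle\Sigma x,x\rangle\le\tau'|x|^2$ with $1/2<\tau<\tau'<1$. Define $z_y$ by $\langle z_y,x\rangle=\langle z,y^\Sigma x\rangle$. Then
$$y^\tau|z|\le|z_y|\le y^{\tau'}|z|\quad(y\ge1),\qquad|z_y|\le y^\tau|z|\quad(0<y\le1).\tag{3}$$

### 2.3. Asymptotics in discrete time

The convergence below is classical. The bound uses the Azuma–Hoeffding inequality, as [12] does.

**Lemma 2.1.** *The limit $W^{DT}=\lim n^{-\Sigma}LU^{DT}(n)$ exists a.s. and has mean $\Gamma(\theta)\Gamma(\theta+\Sigma)^{-1}LU$. Uniformly for $y>0$ and $z$ in a bounded set,*
$$\mathbb E_U\exp\langle z_y,W^{DT}\rangle\le Ce^{Cy}.$$

*Proof.* Let $G_n=\prod_{l<n}(\mathrm{Id}+\Sigma/(\theta+l))$. By Gauss's product formula, $n^{-\Sigma}G_n$ tends to the invertible matrix $G=\Gamma(\theta)\Gamma(\theta+\Sigma)^{-1}$. The sequence $GG_n^{-1}LU^{DT}(n)$ is a martingale with increments $n^{-\Sigma}\Delta_n$, where $|\Delta_n|\le C$. Since $2\tau>1$, it converges a.s. and in $L^2$.

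The scalar product of the $n$th increment with $z_y$ is at most $C|z_{y/n}|$ in modulus. By (3), the initial value and the increments with $n\le y$ contribute at most $C(1+y)$. For the others, the Azuma–Hoeffding inequality bounds the exponential moment by $\exp\big(C\sum_{n>y}(y/n)^{2\tau}\big)\le Ce^{Cy}$. ∎

## 3. Martingale connection and dislocation equations

The holding times of $U^{CT}$ are exponential with parameters $S(\theta+n)$, and they are independent of the jump chain. Hence $e^{-St}\theta_{U^{CT}(t)}$ tends to a Gamma$(\theta)$ variable $\xi$ independent of $W^{DT}$, and
$$W^{CT}:=\lim_{t\to\infty}e^{-St\Sigma}LU^{CT}(t)=\xi^\Sigma W^{DT}\tag{4}$$
(see [5, 11]). Lemma 2.1 gives $\mathbb E_UW^{CT}=LU$.

Let $\nu_U(dy,dx)=e^y\,\mathbb P_U(\xi\in dy,W^{CT}\in dx)$. Equivalently,
$$\int f\,d\nu_U=\int_0^\infty\frac{y^{\theta-1}}{\Gamma(\theta)}\,\mathbb E_Uf(y,y^\Sigma W^{DT})\,dy.$$

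**Proposition 3.1.** *For all compositions $U,V$ and all $n\ge0$, with $(\theta)_n=\Gamma(\theta+n)/\Gamma(\theta)$,*
$$\nu_{U+V}=\nu_U*\nu_V,\tag{5}$$
$$y^n\,\nu_U=(\theta)_n\,\mathbb E_U\big[\nu_{U^{DT}(n)}\big].\tag{6}$$

*Proof.* In continuous time, distinct balls have independent descendances, and both $\xi$ and $W^{CT}$ are additive. This gives (5). By the Markov property, the law of $W^{DT}$ under $\mathbb P_U$ is the average of its laws under $\mathbb P_{U^{DT}(n)}$. Since $\theta_{U^{DT}(n)}=\theta+n$, (6) follows. ∎

## 4. Laplace transforms and the differential system

For $w\in\mathbb R$ and $z\in\mathbb C^D$, with the pairing extended bilinearly, put
$$g_U(y,z)=\frac{y^{\theta-1}}{\Gamma(\theta)}\,\mathbb E_Ue^{\langle z_y,W^{DT}\rangle},\qquad h_U(w,z)=\int_0^\infty e^{-wy}|g_U(y,z)|\,dy.$$
Write $h_j=h_{e_j}$ and $h^V=\prod_jh_j^{V_j}$. By (5), $h_U\le h^U$.

When $z$ is real, $h_U$ is the Laplace transform of $\nu_U$. In that case $h_U=h^U$ and $h_U(1,z)=\mathbb E_Ue^{\langle z,W^{CT}\rangle}$. A change of variable gives
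$$h_U(tw,z_t)=t^{-\theta}h_U(w,z)\qquad(t>0).\tag{7}$$

**Proposition 4.1.** *The Laplace transform of $W^{CT}$ is finite near $0$. For real $z$, the $h_j(w,z)$ are finite when $w$ is large. On any open half-line where they are finite, they satisfy*
$$-S\,\partial_wh_j=h_j\sum_{\ell:\,j(\ell)=j}\kappa_\ell\,h^{R_\ell},\tag{8}$$
*and, as $w\to+\infty$,*
$$h_j(w,z)=w^{-\theta_j}\big(1+\langle z_{1/w},Le_j\rangle+O(|z_{1/w}|^2)\big).\tag{9}$$

*Proof.* Both finiteness statements follow from Lemma 2.1 and (7). System (8) is the Laplace transform of (6) with $n=1$. For (9), write $h_j(w,z)=w^{-\theta_j}h_j(1,z_{1/w})$ and expand at the origin. ∎

The next lemma holds for complex $z$ as well.

**Lemma 4.2.** *Let $\eta>0$. If $h_j(w,z)\le\eta^{-\theta_j}$ for all $j$, then $h_U(w-s,z)\le(\eta-s)^{-\theta}$ for all $U$ and $0\le s<\eta$.*

*Proof.* The hypothesis gives $h_V(w,z)\le\eta^{-\theta_V}$ for every $V$. By (6),
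$$\int_0^\infty y^ne^{-wy}|g_U(y,z)|\,dy\le(\theta)_n\,\eta^{-\theta-n}.$$
Multiply by $s^n/n!$ and sum over $n$. ∎

## 5. Resolution of the system for urns with two eigenvalues

### 5.1. Parametrization

In this section, there is one rule of rate 1 for each color, and
$$R_j=me_j+(c_1,\dots,c_k),\qquad c_j\ge1,\qquad S=m+\sum_jc_j<2m.$$
Put $\sigma=m/S$. Let $LU=\frac1m\sum_jt_jU_j$, where $\sum_jc_jt_j=0$ and the $t_j$ are not all zero. These are all the one-dimensional large projections. Merging colors with equal $t_j$ yields an urn of the same kind, so we assume that $t_1>\dots>t_k$. We write $u=\sum_jU_j=S\theta$.

The urn of the Introduction is the case $(c_1,c_2)=(c,b)$, $(t_1,t_2)=(\sigma b,-\sigma c)$.

### 5.2. The Abelian integral and its inverse

The first integrals and the conformal mapping used here adapt those of [5, 8]. A related Schwarz–Christoffel map appears in [9].

Define $\eta_n$ and $H$ by
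$$\prod_j(1-t_jy)^{c_j/m}=\sum_{n\ge0}\eta_ny^n,\qquad H(y)=\sum_{n\ge0}\frac{\eta_n}{1-\sigma n}\,y^n=1+O(y^2).$$
On the closed upper half-plane, with arguments in $[0,\pi]$, define $I$ by
$$I'(s)=\frac1\sigma\prod_j(s-t_j)^{c_j/m},\qquad I(s)=s^{1/\sigma}H(1/s)\quad\text{for large }|s|.$$
These conditions are compatible because $\sum_jc_j/m=1/\sigma-1$. Finally, put $\rho_\pm=w_\pm^{-\sigma}$, where
$$w_\pm=\frac1{|\sin(\pi/\sigma)|}\int_{t_k}^{t_1}|I'(s)|\,\sin\Big(\frac\pi m\sum_{j:\,\pm(s-t_j)>0}c_j\Big)\,ds>0.\tag{10}$$
For two colors, (10) is a Beta integral and gives (1).

**Proposition 5.1.** *The map $I$ is a homeomorphism of the closed upper half-plane onto a closed set. The image of the open half-plane contains $0$ and the sector $\mathcal S=\{0<\arg w<\pi/\sigma\}$. Moreover, $I$ maps $[t_1,\infty)$ onto $[w_+,\infty)$ and $(-\infty,t_k]$ onto $e^{i\pi/\sigma}[w_-,\infty)$.*

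*Proof.* The values of $I'$ lie in a convex cone of angle $\pi(1/\sigma-1)<\pi$. Their mean along a segment is therefore nonzero, so $I$ is injective. It is proper because $|I(s)|\sim|s|^{1/\sigma}$.

On the real line, $\Im I'\ge0$, and $\Im I=0$ on $[t_1,\infty)$. Likewise, $\Im(e^{-i\pi/\sigma}I')\ge0$, and $\Im(e^{-i\pi/\sigma}I)=0$ on $(-\infty,t_k]$. Integrating these two derivatives over $[t_k,t_1]$ gives $I(t_k)=e^{i\pi/\sigma}w_-$ and $I(t_1)=w_+$. The last assertion follows by monotonicity.

We also obtain $\Im I\le0\le\Im(e^{-i\pi/\sigma}I)$ on $\mathbb R$, with one inequality strict at each point. Thus $I(\mathbb R)$ avoids $\mathcal S\cup\{0\}$. The image of the open half-plane therefore meets $\mathcal S$ in a relatively open and closed set. This set is nonempty, by the behavior of $I$ at infinity, so it equals $\mathcal S$. The point $0$ belongs to the closed image of $I$ but not to $I(\mathbb R)$. ∎

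Let $\Omega=\mathbb C\setminus\big((-\infty,-\rho_-]\cup[\rho_+,\infty)\big)$. For $\Im z<0$, put
$$J(z)=I^{-1}(z^{-1/\sigma}),$$
with the principal power. The boundary values of $J$ are larger than $t_1$ on $(0,\rho_+)$ and smaller than $t_k$ on $(-\rho_-,0)$. By reflection, $J$ extends holomorphically to $\Omega\setminus\{0\}$, and $zJ(z)\to1$ at $0$.

For nonreal $z$, the imaginary parts of $z$ and $J(z)$ have opposite signs. Consequently, each $z(J(z)-t_j)$ is holomorphic on $\Omega$ and avoids $(-\infty,0]$.

### 5.3. Computation of Laplace transforms and moments

**Theorem 5.2.** *The function*
$$M_U(z)=\prod_j\big[z\,(J(z)-t_j)\big]^{-U_j/m}\tag{11}$$
*is holomorphic on $\Omega$ and is $O(|z|^{-u/m})$ at infinity. It equals $\mathbb E_Ue^{zW^{CT}}$ for $-\rho_-<\Re z<\rho_+$. For every $n\ge0$,*
$$\mathbb E_U(W^{CT})^n=\frac{\Gamma(\theta+\sigma n)}{\Gamma(\theta)}\,\mathbb E_U(W^{DT})^n=n!\,[y^n]\;H(y)^{\theta+\sigma n-1}\prod_j(1-t_jy)^{(c_j-U_j)/m}.\tag{12}$$

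For two colors and imaginary $z$, (11) is the characteristic function of [5, Theorem 6.7], written with another integration variable.

*Proof.* Holomorphy was shown above. At infinity, $J$ tends to $I^{-1}(0)$ or its conjugate, and these are not real. This gives the bound.

Take $z=1$ and $w$ large. By (8), the derivative $(h_j^{-m})'=\sigma\prod_lh_l^{c_l}$ does not depend on $j$. By (9), $h_j^{-m}=w^\sigma-t_j+O(w^{-\sigma})$. Hence $s(w)=h_j^{-m}+t_j$ does not depend on $j$, and $s'=1/I'(s)$. The difference $I(s(w))-w$ is thus constant. It is also $O(w^{1-2\sigma})$, so it vanishes.

By (7), this proves $\mathbb E_Ue^{zW^{CT}}=M_U(z)$ for small $z=w^{-\sigma}>0$. The Laplace transform of a positive measure is singular at the real endpoints of its strip of convergence [14, Chapter 7]. The equality therefore extends to the stated strip.

Near $0$, use the local coordinate $y=1/J(z)$. Then
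$$z=yH(y)^{-\sigma},\qquad M_U=H(y)^\theta\prod_j(1-t_jy)^{-U_j/m},\qquad\frac{dz}z=\frac{\prod_j(1-t_jy)^{c_j/m}}{H(y)}\,\frac{dy}y.$$
Computing the residue of $M_U(z)z^{-n-1}dz$ in this coordinate and using (4) gives (12). ∎

We now describe the singularity at $\rho=\rho_+$. Put $a=m+c_1$, $\alpha=U_1$ and
$$B_0=\Big(\frac{aw_+}m\prod_{j\ge2}(t_1-t_j)^{-c_j/m}\Big)^{m/a},\qquad B_U=\rho^{-u/m}\prod_{j\ge2}(t_1-t_j)^{-U_j/m}.$$
Define
$$(\gamma,C_U,M_0)=\begin{cases}\big(\alpha/a,\ \ B_UB_0^{-\alpha/m},\ \ 0\big)&\text{if }\alpha\ge1,\\[1mm]\Big(-m/a,\ \ -B_UB_0\sum_{j\ge2}\frac{U_j}{m(t_1-t_j)},\ \ B_U\Big)&\text{if }\alpha=0.\end{cases}$$
In both cases $C_U/\Gamma(\gamma)>0$.

**Lemma 5.3.** *As $z\to\rho$ in $\Omega$, $\ M_U(z)-M_0\sim C_U(1-z/\rho)^{-\gamma}$.*

*Proof.* By symmetry, take $\Im z\le0$. We have
$$I(s)-w_+\sim\frac Sa\,(s-t_1)^{a/m}\prod_{j\ge2}(t_1-t_j)^{c_j/m},\qquad z^{-1/\sigma}-w_+\sim\frac{w_+}\sigma\Big(1-\frac z\rho\Big).$$
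Since $a/m<2$, the arguments are determined without ambiguity, and $J(z)-t_1\sim B_0(1-z/\rho)^{m/a}$. Substitute this in (11). ∎

### 5.4. Densities and their tails

Fix $0<\varepsilon<\pi(1-\sigma)/2$. We use the entire function
$$\Phi(X)=\Gamma(\theta)\sum_{n\ge0}\frac{(-X)^n}{n!\,\Gamma(\theta-\sigma-\sigma n)}=\frac{\Gamma(\theta)}{2i\pi}\int e^{w-Xw^\sigma}w^{\sigma-\theta}\,dw,$$
where the integral is over a Hankel contour. Put $\omega(X)=(\sigma^\sigma X)^{1/(1-\sigma)}$. Wright's theorem [18] states that, uniformly as $X\to\infty$ with $|\arg X|\le\varepsilon$,
$$\Phi(X)\sim\frac{\Gamma(\theta)}{\sqrt{2\pi(1-\sigma)}}\,\big(\sigma\,\omega(X)\big)^{\frac12+\sigma-\theta}\,e^{-(1-\sigma)\omega(X)}.\tag{13}$$
Related estimates of Wright are used in [10]. Let $\mathcal C$ be the union of the half-lines $\rho/2+e^{\pm i\varepsilon}\mathbb R_+$, oriented upward.

**Theorem 5.4.** *On $x>0$, the densities of $W^{CT}$ and $W^{DT}$ are*
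$$p^{CT}(x)=\frac1{2i\pi}\int_{\mathcal C}M_U(z)e^{-xz}\,dz,\qquad p^{DT}(x)=\frac1{2i\pi}\int_{\mathcal C}M_U(z)\Phi(xz)\,dz.\tag{14}$$
*As $x\to+\infty$, with $N=(\sigma^\sigma\rho x)^{1/(1-\sigma)}$,*
$$p^{CT}(x)\sim\frac{\rho\,C_U}{\Gamma(\gamma)}(\rho x)^{\gamma-1}e^{-\rho x},\qquad p^{DT}(x)\sim\frac{\rho\,C_U\,\Gamma(\theta)\,\sigma^{\frac12+\sigma-\theta}}{\Gamma(\gamma)\sqrt{2\pi(1-\sigma)}}\,N^{\gamma+\sigma-\theta-\frac12}e^{-(1-\sigma)N}.$$
*The negative half-line is obtained by replacing $L$ with $-L$.*

*Proof.* (1) Let $\Re s>0$. For real $X$,
$$X_+^s=\frac{\Gamma(s+1)}{2i\pi}\int_{\Re z=\rho/2}e^{zX}z^{-s-1}\,dz.$$
Take expectations and deform the contour, using Theorem 5.2. With (4), this gives
$$\mathbb E_U(W^{CT})_+^s=\frac{\Gamma(\theta+\sigma s)}{\Gamma(\theta)}\,\mathbb E_U(W^{DT})_+^s=\frac{\Gamma(s+1)}{2i\pi}\int_{\mathcal C}M_U(z)z^{-s-1}\,dz.$$
Choose the Hankel contour so that $|\arg w|$ stays below a constant smaller than $\pi/(2\sigma)$. Fubini's theorem then gives
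$$\int_0^\infty x^s\Phi(xz)\,dx=\frac{\Gamma(\theta)\Gamma(s+1)}{\Gamma(\theta+\sigma s)}\,z^{-s-1}$$
for $z>0$. By (13), this extends to $|\arg z|\le\varepsilon$, and the integral of the modulus is $O(|z|^{-\Re s-1})$. The right-hand sides of (14) thus have the same Mellin transforms as the two laws restricted to $(0,\infty)$. This proves (14).

(2) In (14), we may replace $M_U$ with $M_U-M_0$, because the kernels are entire and decay in the sector. Shift the contour to $z=\rho(1+s/N)$, with $s\in-1+e^{\pm i\varepsilon}\mathbb R_+$. For fixed $s$, Lemma 5.3 and (13) give
$$N^{-\gamma}(M_U(z)-M_0)\to C_U(-s)^{-\gamma},\qquad\Phi(xz)/\Phi(x\rho)\to e^{-s}.$$
The first quantity is bounded by $C(1+|s|)$, by Lemma 5.3 near $\rho$ and the boundedness of $M_U$ on the rest of the contour.

For $N\ge2$, the derivative of $N\,\Re(1+s/N)^{1/(1-\sigma)}$ along each half-line is bounded below by a positive constant, since $\varepsilon/(1-\sigma)<\pi/2$. By (13), the second quantity is therefore bounded by $Ce^{-c|s|}$. Dominated convergence and Hankel's formula yield
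$$p^{DT}(x)\sim\frac{\rho\,C_U}{\Gamma(\gamma)}\,N^{\gamma-1}\,\Phi(\rho x),$$
and (13) concludes. For $p^{CT}$, the same argument applies with $\rho x$ in place of $N$. ∎

Theorem A follows from Theorems 5.2 and 5.4.

## 6. Density of $W^{DT}$ in the general case

We return to the setting of Section 2.

**Lemma 6.1.** *For every real $t\ne0$ and every color $j$, $\ h_j(1,it)<1$.*

*Proof.* Otherwise, $|\mathbb E_{e_j}e^{i\langle t_y,W^{DT}\rangle}|=1$ for all $y>0$. Let $W,W'$ be independent copies of $W^{DT}$. Almost surely, the continuous function $y\mapsto\langle t_y,W-W'\rangle$ takes values in $2\pi\mathbb Z$ on the rationals and tends to $0$ at $0$. It therefore vanishes. So $\nu_{e_j}$ is carried by $\{\langle t,x\rangle=f(y)\}$, where $f(y)=\langle t_y,x_*\rangle$ for a deterministic $x_*$.

By (6), the same holds for $\nu_V$, where $V\ge\mathbf 1$ is reachable from $e_j$. Write $V=e_{j_1}+\dots+e_{j_n}$, and choose any $x_l$ in the support of $W^{DT}$ under $\mathbb P_{e_{j_l}}$. By (5),
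$$\sum_l\langle t_{y_l},x_l\rangle=f(y_1+\dots+y_n)\qquad\text{for all }y_1,\dots,y_n>0.$$
Letting all but one of the $y_l$ tend to $0$ gives $\langle t_y,x_l\rangle=f(y)$ for each $l$. Hence $f$ is additive and continuous. It is $o(y)$ at infinity by (3), so $f=0$.

Thus $\langle t,W^{CT}\rangle=0$ a.s. for every initial color. Taking expectations shows that $t$ is orthogonal to the image of $L$, a contradiction. ∎

**Theorem 6.2.** *There is $\delta>0$ such that, for every $U$,*
$$\int_{\mathbb R^D}e^{\delta|\zeta|^{1/\tau'}}\,\big|\mathbb E_Ue^{i\langle\zeta,W^{DT}\rangle}\big|\,d\zeta<\infty.\tag{15}$$
*The vector $W^{DT}$ has a positive density $p_U$. This density extends to an entire function, which is bounded on every set where the imaginary part is bounded.*

*Proof.* By Lemma 6.1 and compactness, there is $\delta>0$ such that $h_j(1,it)\le(1+3\delta)^{-\theta_j}$ for all $j$ and all unit vectors $t$. Lemma 4.2 gives
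$$h_U(-2\delta,it)\le\delta^{-\theta}.$$
The map $(y,t)\mapsto\zeta=t_y$ is a diffeomorphism from the product of $(0,\infty)$ and the unit sphere onto $\mathbb R^D\setminus\{0\}$. Its Jacobian is $y^{\operatorname{tr}\Sigma-1}\langle\Sigma t,t\rangle$. Since $|t_y|^{1/\tau'}\le y$ for $y\ge1$, (15) follows. As $1/\tau'>1$, Fourier inversion gives the entire extension and its bound.

The measure $\nu_U$ therefore has the density
$$q_U(y,x)=\frac{y^{\theta-1-\operatorname{tr}\Sigma}}{\Gamma(\theta)}\,p_U(y^{-\Sigma}x).\tag{16}$$
On $\{y>0\}$ it is continuous, and it is positive almost everywhere by analyticity. The convolution $q_V*q_{V'}$ is then positive everywhere on $\{y>0\}$. It is lower semicontinuous and equals $q_{V+V'}$ almost everywhere, so it is at most $q_{V+V'}$ everywhere. Hence $p_U>0$ when $U$ has at least two balls. Finally, (6) gives
$$p_U\ge c\,p_V\quad\text{whenever }V\text{ is reachable from }U,\tag{17}$$
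which settles the case of one ball. ∎

## 7. Tails of $W^{DT}$ in the general case

From now on $z$ is real.

### 7.1. The blow-up time

Define
$$\Lambda(z)=\inf\{w:h_{\mathbf 1}(w,z)<\infty\},\qquad\mathcal D=\{(w,z):w>\Lambda(z)\}.$$
If all the $h_j(w,z)$ are finite, Lemma 4.2 applies with some $\eta>0$. Hence $h_{\mathbf 1}$ is finite exactly on $\mathcal D$, and $\Lambda(z)$ is the point at which the solution of (8) blows up. Integrating over $y\le1$, $|x|\le1$ gives
$$h_U(w,z)\ge c\,e^{-|w|-|z|}.\tag{18}$$

**Proposition 7.1.**

*(i) On each bounded subset of $\mathcal D$, $\ h_U(w,z)\le C(w-\Lambda(z))^{-C}$.*

*(ii) The function $\Lambda$ is finite, convex and positive outside $0$. It satisfies $\Lambda(0)=0$ and $\Lambda(z_t)=t\Lambda(z)$. In particular, $\Lambda(z)\ge c|z|^{1/\tau'}$ for $|z|\ge1$.*

*Proof.* Clearly $\Lambda(0)=0$. Since $p_U>0$, the probability $\mathbb P_U(\langle t,W^{DT}\rangle\ge1)$ is bounded below over unit vectors $t$. Thus
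$$g_U(y,z)\ge c\,y^{\theta-1}e^{|z|y^\tau}\qquad(y\ge1),\tag{19}$$
so $\Lambda\ge0$. Proposition 4.1 gives $\Lambda<\infty$.

(i) Choose $V\ge2e_j$ reachable from $e_j$ in $n$ steps. Use (6), (18) and the inequality $e^{\delta y}\ge(\delta y)^n/n!$. For bounded $(w,z)$ and $\delta>0$, they give
$$h_j(w-\delta,z)\ge c\,\delta^n\,h_j(w,z)^2.$$
Put $\epsilon=w-\Lambda(z)$, $\delta_l=2^{-l-2}\epsilon$, $w_0=w$ and $w_{l+1}=w_l-\delta_l$. With the same constant $c$, the numbers $\beta_l=c\,2^{-n}\delta_l^n\,h_j(w_l,z)$ satisfy $\beta_{l+1}\ge\beta_l^2$. They tend to $0$, because $w_l\ge\Lambda(z)+\epsilon/2$. Hence $\beta_0<1$, that is, $h_j(w,z)\le C\epsilon^{-n}$.

(ii) Convexity follows from Hölder's inequality, and homogeneity from (7). If $z\ne0$, (19) shows that $h_{\mathbf 1}(\epsilon,z)$ exceeds every power of $1/\epsilon$ as $\epsilon\downarrow0$. By (i), $\Lambda(z)\ne0$. The last bound follows from (3). ∎

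Let $\Lambda^*(x)=\sup_z(\langle z,x\rangle-\Lambda(z))$. It is finite and convex, vanishes at $0$, and is at least $|x|-C$. Substituting $z_t$ for $z$ gives $\Lambda^*(t^{\mathrm{Id}-\Sigma}x)=t\Lambda^*(x)$. Hence $\Lambda^*>0$ outside $0$.

In the rest of this section, $x$ is large and
$$N=\Lambda^*(x),\qquad x_0=N^{\Sigma-\mathrm{Id}}x.$$
The point $x_0$ lies in the compact set $\{\Lambda^*=1\}$, so
$$cN^{1-\tau'}\le|x|\le CN^{1-\tau}.\tag{20}$$
To finish the proof of Theorem B, it remains to show that $p_U(x)=N^{O(1)}e^{-N}$.

### 7.2. Upper bound

**Proposition 7.2.** *For large $x$, $\ p_U(x)\le N^Ce^{-N}$.*

*Proof.* Choose $z$ with $\langle z,x_0\rangle-\Lambda(z)=1$. It stays in a bounded set. Let $Q=x+[-1/N,1/N]^D$. For $y\in[N,N+1]$ and $x'\in Q$, we have $y^\Sigma x'=Nx_0+O(1)$. Proposition 7.1(i) thus gives
$$N^C\ge h_U(\Lambda(z)+1/N,z)\ge c\,N^{\theta-1}e^N\,\mathbb P_U(W^{DT}\in Q).$$
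So $f(v)=p_U(x+v/N)$ has integral at most $N^Ce^{-N}$ over $[-1,1]^D$.

By Theorem 6.2, $f$ is bounded on the complex polydisc of radius $N$, uniformly in $x$. Let $P$ be its Taylor polynomial of degree $\lfloor N\rfloor$. Cauchy's estimates give $|f-P|\le CN^{-N}$ on $[-1,1]^D$.

Markov's inequality $\|\partial_lP\|_\infty\le N^2\|P\|_\infty$ on this cube shows that $|P|\ge\|P\|_\infty/2$ on a subcube of side $c/N^2$. Hence $\|P\|_\infty\le CN^{2D}\int|P|$, and $f(0)\le N^Ce^{-N}$. ∎

### 7.3. Keeping a branching process near its mean

The first lemma is a block argument of the kind used for small deviations [16].

**Lemma 7.3.** *There are absolute constants $K_0$ and $C$ with the following property. If $\Pi$ is a Poisson process of rate 1 and $\varphi:[0,s_*]\to[K_0,\infty)$ is Lipschitz, then*
$$\mathbb P\big(|\Pi(s)-s|\le\sqrt{\varphi(s)}\ \text{ for all }s\le s_*\big)\ge\exp\Big(-C-C\int_0^{s_*}\frac{1+|\varphi'|}\varphi\Big).$$

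*Proof.* Let $\psi(s)=\min_{s'}(\varphi(s')+|s-s'|)$. This function is 1-Lipschitz, and $K_0\le\psi\le\varphi$. On each component of $\{\psi<\varphi\}$, its graph consists of one or two segments of slope $\pm1$, rising from endpoints at which $\psi=\varphi$. On such a component, $\int1/\psi$ is the variation of $\log\psi$, which is at most that of $\log\varphi$. Therefore
$$\int\frac1\psi\le\int\frac{1+|\varphi'|}\varphi.$$

Put $s_0=0$, $\beta_n=\psi(s_n)$ and $s_{n+1}=s_n+\beta_n/2$. On the block $[s_n,s_{n+1}]$, we have $\beta_n/2\le\psi\le3\beta_n/2$. So at most $1+3\int1/\psi$ blocks cover $[0,s_*]$.

Suppose that $|\Pi(s_n)-s_n|\le\frac12\sqrt{\beta_n}$, and take $K_0$ large. By Donsker's theorem, with conditional probability at least $c$, the quantity $|\Pi(s)-s|$ stays below $\frac23\sqrt{\beta_n}$ on the block and ends below $\frac13\sqrt{\beta_n}$. These two bounds are at most $\sqrt{\psi(s)}$ and $\frac12\sqrt{\beta_{n+1}}$, respectively. Induction on $n$ concludes. ∎

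Let $r_\ell$ be positive continuous functions on $[w_0,w_1]$, and put $T=\sum_\ell\int_{w_0}^{w_1}r_\ell$. Let $Z(w)$ be the process in which each ball of color $j(\ell)$ triggers rule $\ell$ at rate $r_\ell(w)$. Let $\bar Z(w)$ be its mean when $Z(w_0)=\mathbf 1$.

**Proposition 7.4.** *There is $K$ such that, if $Z(w_0)=V\ge(K+1)\mathbf 1$, then*
$$\mathbb P\Big(|Z(w_1)-\bar Z(w_1)|\le C\sqrt{1+|\bar Z(w_1)|}\Big)\ge e^{-C(1+T)}.$$
*The constant $C$ depends only on $V$ and on the rules, not on the functions $r_\ell$.*

*Proof.* (1) Put $\lambda_\ell=r_\ell\bar Z_{j(\ell)}$, so that $\bar Z'=\sum_\ell\lambda_\ell R_\ell$. Gronwall's lemma gives $0<\bar Z_j\le Ce^{CT}$. Let $Y=\bar Z+V-\mathbf 1$, whose coordinates are at least $K$.

The only possible negative entry of $R_\ell$ is a $-1$ in position $j(\ell)$. Hence $\sum_\ell|R_{\ell,j}|\lambda_\ell\le Y_j'+2Y_j\sum_\ell r_\ell$, and
$$\int_{w_0}^{w_1}\frac1{Y_j}\sum_\ell|R_{\ell,j}|\lambda_\ell\le\log Y_j(w_1)+2T\le C(1+T).$$
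Set $\varphi_\ell=\min\{Y_j:R_{\ell,j}\ne0\}$. It follows that $\int(\lambda_\ell+|\varphi_\ell'|)/\varphi_\ell\le C(1+T)$.

Let $\Pi_\ell(w)$ count the applications of rule $\ell$, and consider the event
$$\mathcal T=\Big\{\Big|\Pi_\ell(w)-\int_{w_0}^w\lambda_\ell\Big|\le\sqrt{\varphi_\ell(w)}\ \text{ for all }\ell\text{ and }w\Big\}.$$
Let $\mathbb Q$ be the law under which the $\Pi_\ell$ are independent Poisson processes with intensities $\lambda_\ell$. If $K\ge K_0$, Lemma 7.3 and a time change give $\mathbb Q(\mathcal T)\ge e^{-C(1+T)}$.

(2) On $\mathcal T$, the vector $Z=V+\sum_\ell\Pi_\ell R_\ell$ satisfies
$$|Z_j-Y_j|\le C_1\sqrt{Y_j},\qquad C_1=\max_j\sum_\ell|R_{\ell,j}|.$$
So $\mathcal T$ is contained in the event of the statement. Taking $K\ge4C_1^2$, we also have on $\mathcal T$
$$Z_j\ge Y_j/2>0,\qquad(Z_j-\bar Z_j)^2\le CZ_j.\tag{21}$$

(3) Under the true law $\mathbb P$, the intensities are $\tilde\lambda_\ell(w)=r_\ell(w)Z_{j(\ell)}(w-)$. For intensities $\lambda$, the likelihood of a finite sequence of jumps is
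$$\mathcal L_\lambda=\prod_{\text{jumps }(\ell,w)}\lambda_\ell(w)\cdot\exp\Big(-\sum_\ell\int\lambda_\ell\Big).$$
On $\mathcal T$, (21) gives
$$\frac{\mathcal L_\lambda^2}{\mathcal L_{\tilde\lambda}}=\mathcal L_{\lambda^2/\tilde\lambda}\,\exp\Big(\sum_\ell\int\frac{(\lambda_\ell-\tilde\lambda_\ell)^2}{\tilde\lambda_\ell}\Big)\le e^{CT}\,\mathcal L_{\lambda^2/\tilde\lambda}.$$
The integral of $\mathcal L_{\lambda^2/\tilde\lambda}$ over $\mathcal T$ is at most 1. Indeed, it is the probability of $\mathcal T$ for the jump process with these intensities, stopped when a constraint of $\mathcal T$ fails. The Cauchy–Schwarz inequality now gives $\mathbb Q(\mathcal T)^2\le e^{CT}\,\mathbb P(\mathcal T)$. ∎

### 7.4. Tilted laws

For $(w,z)\in\mathcal D$, consider the probability measure
$$\mu_V^{w,z}(dy,dx)=h_V(w,z)^{-1}e^{-wy+\langle z,x\rangle}\,\nu_V(dy,dx).$$
We always use the continuous version of its density given by (16).

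**Lemma 7.5.** *Let $\Lambda(z)<w_0<w_1$, and take $r_\ell(w)=\kappa_\ell h^{R_\ell}(w,z)/S$. If $Z(w_0)=V$, then*
$$\mu_V^{w_0,z}=\mathbb E\big[\mu_{Z(w_1)}^{w_1,z}\big],\qquad T=\log\frac{h_{\mathbf 1}(w_0,z)}{h_{\mathbf 1}(w_1,z)}.$$

*Proof.* By (8), the total jump rate from a composition $V'$ is $-\partial_w\log h_{V'}$. Taking $V'=\mathbf 1$ gives the value of $T$.

The probability of remaining at $V'$ during $[s,s']$ is $h_{V'}(s',z)/h_{V'}(s,z)$. In the likelihood of a path, these factors telescope with the factors $h^{R_\ell}$ from the jump rates. Integrate over the $n=\theta_{V'}-\theta_V$ jump times to obtain
$$\mathbb P(Z(w_1)=V')=\frac{(w_1-w_0)^n}{n!}\,(\theta_V)_n\,\mathbb P_V\big(U^{DT}(n)=V'\big)\,\frac{h_{V'}(w_1,z)}{h_V(w_0,z)}.$$
Expanding $e^{(w_1-w_0)y}\nu_V$ by means of (6) gives the mixture identity. ∎

**Lemma 7.6.** *Fix a compact set $\mathcal K\subset\mathcal D$ and $C_0>0$. If $(w,z)\in\mathcal K$ and $n=\sum_jV_j$ is large enough, the density of $\mu_V^{w,z}$ is at least $c\,n^{-(D+1)/2}$ within distance $C_0\sqrt n$ of its mean.*

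*Proof.* By (5), $\mu_V^{w,z}$ is a convolution of $n$ laws from the family $\{\mu_{e_j}^{w,z}:j\le k,\ (w,z)\in\mathcal K\}$. This family is compact in total variation. Its members have densities and a uniformly bounded exponential moment. Their covariance matrices are therefore uniformly positive definite, and their characteristic functions satisfy
$$|\chi(\zeta)|\le e^{-c\min(|\zeta|^2,1)}.$$

Proposition 7.2 gives $p_U\le C_\eta e^{-(1-\eta)\Lambda^*}$ for every $\eta\in(0,1)$. Moreover,
$$\Lambda^*(y^{-\Sigma}x)=y\Lambda^*(x/y)\ge\langle z',x\rangle-y\Lambda(z')$$
for every $z'$. Take $z'=z/(1-\eta)$ with $\eta$ small. By (16), the density of $\mu_U^{w,z}$ is at most $Cy^{\theta-1-\operatorname{tr}\Sigma}e^{-cy}$, uniformly on $\mathcal K$. This is bounded when $U=n_0e_j$ with $n_0$ large and fixed. Plancherel's formula then gives $\int|\chi|^{2n_0}\le C$.

Now center $\mu_V^{w,z}$ and scale it by $\sqrt n$. On bounded sets, Taylor's formula shows that its characteristic function is uniformly close to that of the Gaussian law with the same covariance. The two bounds on $\chi$ control the integral outside these sets. The two characteristic functions thus differ by $o(1)$ in $L^1$, uniformly, as in the classical local limit theorem [6, Section XV.5]. Fourier inversion concludes. ∎

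### 7.5. Lower bound

**Proposition 7.7.** *For large $x$, $\ p_U(x)\ge N^{-C}e^{-N}$.*

*Proof.* (1) *Choice of the tilt.* The function
$$\Psi(w,z)=\log h_{\mathbf 1}(w,z)+N\big(w-\langle z,x_0\rangle\big)$$
is lower semicontinuous, infinite outside $\mathcal D$, and equal to $N$ at $(1,0)$. By (18), $\Psi\ge N(w/2-C|z|-C)$ on $\mathcal D$ when $N\ge2$. Since $w>\Lambda(z)$ and $\Lambda$ is superlinear, the set $\{\Psi\le N\}$ is bounded independently of $x$.

Thus $\Psi$ attains its minimum at some $(w_0,z)$ in the open set $\mathcal D$. The gradient vanishes there, which means that $\mu_{\mathbf 1}^{w_0,z}$ has mean $(N,Nx_0)$.

Put $w_1=w_0+1$. The point $(w_1,z)$ lies in a fixed compact subset of $\mathcal D$. Minimality and Proposition 7.1(i) give
$$\log h_{\mathbf 1}(w_0,z)\le1+\log h_{\mathbf 1}(w_0+1/N,z)\le C\log N.$$
By (18), the rates of Lemma 7.5 therefore satisfy $T\le C\log N$.

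(2) *The tilted density.* Let $\mathbf m_j$ be the mean of $\mu_{e_j}^{w_1,z}$. These vectors are bounded, and their first coordinates are bounded below by a positive constant. Taking means in Lemma 7.5 with initial composition $\mathbf 1$ gives
$$\sum_j\bar Z_j(w_1)\,\mathbf m_j=(N,Nx_0).$$
In particular, $cN\le|\bar Z(w_1)|\le CN$.

Fix $V\ge(K+1)\mathbf 1$ reachable from $U$, and start $Z$ from $V$. By Proposition 7.4, with probability at least $N^{-C}$, the composition $Z(w_1)$ is within $C\sqrt N$ of $\bar Z(w_1)$. On this event, the mean of $\mu_{Z(w_1)}^{w_1,z}$ is within $C\sqrt N$ of $(N,Nx_0)$. Lemmas 7.5 and 7.6 show that the density of $\mu_V^{w_0,z}$ at $(N,Nx_0)$ is at least $N^{-C}$.

(3) *Removal of the tilt.* We have $w_0-\langle z,x_0\rangle\ge-\Lambda^*(x_0)=-1$. With (18), this gives
$$q_V(N,Nx_0)\ge N^{-C}\,h_V(w_0,z)\,e^{N(w_0-\langle z,x_0\rangle)}\ge N^{-C}e^{-N}.$$
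Since $N^{-\Sigma}Nx_0=x$, the result follows from (16) and (17). ∎

Theorem B follows from Theorem 6.2, Propositions 7.2 and 7.7, and (20).

## 8. Concluding remarks

### 8.1. Laplace series

By Theorem 5.2 and Lemma 5.3, the series $\sum_n\mathbb E(W^{CT})^nz^n/n!$ of a two-color urn has radius of convergence $\min(\rho_+,\rho_-)>0$. Corollary 6.10 of [5], which is quoted in [4], states that this radius is zero.

The discrepancy comes from Proposition 6.9 of [5]. There, an inverse function with a cut along $(-\infty,0]$ is evaluated at $C_0+\kappa^Sz^{-S/m}/S$, with $C_0<0$. The proof takes this quantity to meet the cut only on a real half-line. It also meets the cut on the rays $\arg z=\pm\pi\sigma$, and beyond them that formula is no longer the analytic continuation. Since $\sigma>1/2$, this does not affect the imaginary axis, where the main theorem of [5] is stated.

For a general urn, $\mathbb E_Ue^{\langle z,W^{CT}\rangle}$ is finite for all $U$ if and only if $\Lambda(z)<1$.

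### 8.2. Infinite divisibility

**Corollary 8.1.** *For $z\ne0$, the variable $X=\langle z,W^{DT}\rangle$ is not infinitely divisible.*

*Proof.* By Proposition 7.2 and (20), $p_U(x)\le C\exp(-c|x|^{1/(1-\tau)})$, where $1/(1-\tau)>2$. Hence $\log\mathbb Ee^{sX}=o(s^2)$ as $s\to\pm\infty$. If $X$ were infinitely divisible, the Lévy–Khintchine formula would give
$$\log\mathbb Ee^{sX}+\log\mathbb Ee^{-sX}\ge s^2\operatorname{Var}X.$$
Then $X$ would be constant, whereas it has a density. ∎

For two colors, the sub-Gaussian bound of [12] already excludes all non-Gaussian infinitely divisible laws.

### 8.3. Three colors

The equivalent in Theorem A does not extend to all urns. Take rules of rate 1 with increments
$$R_1=(2,1,0),\qquad R_2=(2,0,1),\qquad R_3=(1,0,2).$$
This urn is irreducible, with $S=3$. Let $\phi=(1+\sqrt5)/2$. The form $LU=U_1+(\phi-2)U_2-(\phi+1)U_3$ is a large projection, with $\sigma=\phi/3>1/2$.

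**Proposition 8.2.** *For this urn, there is no real $\beta$ such that $x^{-\beta}e^{\Lambda^*(x)}p_{e_1}(x)$ stays between two positive constants as $x\to+\infty$.*

*Proof.* Take $z=1$ and put $\epsilon=w-\Lambda(1)$. If such a $\beta$ existed, Laplace's method would show that $g_{e_1}(y,1)e^{-\Lambda(1)y}$ is comparable to a power of $y$ at infinity. As $\epsilon\downarrow0$, $h_1$ would then be comparable to a power of $\epsilon$, to $\log(1/\epsilon)$, or to 1.

With a dot denoting $-3\partial_w$, system (8) reads
$$\dot h_1=h_1^3h_2,\qquad\dot h_2=h_1^2h_2h_3,\qquad\dot h_3=h_1h_3^3.$$
By (9), $h_1>h_2>h_3$ for large $w$. While this order holds, $h_1/h_2$ and $h_2/h_3$ increase as $w$ decreases. The order therefore persists, and $h_1\to\infty$ as $\epsilon\downarrow0$.

The dot derivative of $1/h_3-1/h_1$ is $h_1(h_2-h_3)>0$, so $h_3$ increases to a finite limit $h_*$. Since $dh_2/d\log h_1=h_3$, we get $h_2\sim h_*\log h_1$. The function $f=h_1^{-2}$ then satisfies
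$$\partial_wf=\frac23h_2\sim\frac{h_*}3\log\frac1f.$$
Integration gives $h_1\sim\big(\frac{h_*}3\,\epsilon\log\frac1\epsilon\big)^{-1/2}$, which has none of the three forms above. ∎

### 8.4. Questions

Theorem B leaves the polynomial factor undetermined. The example suggests that this factor is governed by the way the solution of (8) blows up. Can it be expressed through that solution for every urn?

Balance is used throughout, since it makes $\xi$ and $W^{DT}$ independent. We do not know whether Theorem B has an analogue for unbalanced urns.
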